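\documentclass[prl,amsmath,amssymb,aps,twocolumn]{revtex4}
\begin{document}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\nn}{\nonumber}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\dFK}{d_{\mathrm{f}}^{\mathrm{FK}}}
\newcommand{\dsp}{d_{\mathrm{f}}^{\mathrm{spin}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Interface exponents and the breakdown of SLE duality\\ in the random-bond Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute geometrical exponents of the random-bond $q$-state Potts model by conformal perturbation theory around $q=2$. For Fortuin-Kasteleyn (FK) clusters we obtain all multi-leg exponents in closed form to three loops. We also obtain the leading correction to the fractal dimension of spin interfaces, so far known only from simulations. At $q=3$ it gives $\dsp=1.4013$, against the published Monte Carlo value $1.401\pm0.003$. The duality $\kappa^{\mathrm{spin}}\kappa^{\mathrm{FK}}=16$ fails at order $(q-2)^2$. Both kinds of interface show multiscaling, whose leading terms we determine.
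\end{abstract}

\maketitle

Interfaces of many pure critical systems in two dimensions are described by the Schramm-Loewner evolution (SLE) \cite{Schramm}. One number $\kappa$ then fixes all their multi-leg exponents, and in particular the fractal dimension $d_{\mathrm f}=1+\kappa/8$. The Potts model carries two families of such curves, the hulls of Fortuin-Kasteleyn (FK) clusters and the boundaries of spin clusters. Their parameters obey the duality $\kappa^{\mathrm{spin}}\kappa^{\mathrm{FK}}=16$ \cite{Duplantier,GamsaCardy,spinpure}.

How much of this survives quenched bond disorder? At $q=2$ the disorder is marginally irrelevant, and recent preprints report proofs that the interfaces keep their SLE limits \cite{Ising26}. For $q>2$ it leads to a new fixed point, whose thermal and magnetic exponents are known as expansions in $q-2$ \cite{Ludwig,DPP}. Jacobsen, Le Doussal, Picco, Santachiara and Wiese \cite{JLPSW} computed $\dFK$ at this fixed point to two loops, with a coefficient given in numerical form. For spin interfaces they could not construct the required four-point function. Their simulations were compatible with duality, and later simulations supported an SLE description of spin interfaces \cite{Chatelain}. In the related disordered $O(n)$ model the energy and one-leg exponents have been computed \cite{Shimada}, while the loop dimension has been measured numerically \cite{SJK}. We know of no analytical result on these interfaces for $q>2$ beyond that of Ref.~\cite{JLPSW}.

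In this Letter we compute $\dsp$ to two loops [Eq.~(\ref{dspin})] and all FK multi-leg exponents to three loops [Eq.~(\ref{master})]. We deduce that duality is broken [Eq.~(\ref{duality})], and we answer the question of multiscaling raised in \cite{JLPSW}. Two observations make this possible. In the presence of a spin interface, the Ising energy obeys a null-vector equation of third order instead of second order. Moreover, a quadratic change of variable turns all the integrals we need into hypergeometric functions of the complex field \cite{Neretin}. As in \cite{Ludwig,DPP,JLPSW}, the framework is replica perturbation theory in the continuum. We do not claim theorems about the lattice model.

The model has independent random couplings $K_{ij}>0$ and partition function
\begin{equation*}
Z=\sum_{\{\sigma_i\}}\rme^{\sum_{\langle ij\rangle}K_{ij}\delta_{\sigma_i\sigma_j}}
=\sum_{\cal G}q^{c({\cal G})}\prod_{\langle ij\rangle\in{\cal G}}(\rme^{K_{ij}}-1)\ ,
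\end{equation*}
where $c({\cal G})$ counts the FK clusters of the bond set ${\cal G}$. Spin interfaces separate the color 1 from all other colors, as for the fluctuating boundary conditions of \cite{GamsaCardy}. They are defined for real $q>1$ by giving each FK cluster the color 1 with probability $1/q$. On a cylinder of circumference $2\pi$ and length $T\to\infty$, let $Z_j$ be the partition function with $j$ interfaces of a given kind running from end to end. The exponents are defined by
\begin{equation}
\overline{(Z_j/Z)^N}\sim\rme^{-x_j^{(N)}T}\ ,\qquad x_j\equiv x_j^{(1)}\ ,
\end{equation}
and the fractal dimension is $d_{\mathrm f}=2-x_2$ \cite{JLPSW}.

For the pure model we write $\sqrt q=-2\cos(\pi/\rho)$ with $\rho=\kappa^{\mathrm{FK}}/4$. Thus $\rho=4/3$ at $q=2$ and $\rho=6/5$ at $q=3$. Conformal weights are parametrized as
\begin{equation}\label{weights}
\Delta(\nu)=\frac{\nu^2-(\rho-1)^2}{4\rho}\ .
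\end{equation}
We use two standard facts about critical loop models \cite{Nienhuis,DF,loops}.

(i) The state with $2r$ FK legs has $\nu=r$. The energy $\epsilon$ has weight $h=\Delta(2\rho-1)=(3\rho-2)/4$ and is degenerate at level 2, with fusion rule $\nu\to\nu\pm\rho$. Its odd correlators vanish in the vacuum.

(ii) At $q=2$, spin interfaces are the loops of the dilute $O(1)$ model. Its weights are given by (\ref{weights}) with $\rho$ replaced by $3/4$, and the two-leg state has $\nu=1$. The energy has $\nu=5/4$ and is degenerate at level 3, with fusion rule $\nu\to\nu,\ \nu\pm3/2$.

The pure dimensions are $\dFK=1+\rho/2$ and $\dsp=1+1/(2\rho)$ \cite{spinpure}. On a finite lattice all correlators are analytic in $q$ near $q=2$. As in any expansion in $q-2$, we take this smoothness to persist in the scaling limit.

Averaging $n$ replicas over the disorder gives the Boltzmann factor $\exp(g_0\int\sum_{a\ne b}\epsilon^a\epsilon^b)$. The dimension of $g_0$,
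\begin{equation}
y=2-4h=4-3\rho\ ,
\end{equation}
is our expansion parameter. It vanishes at $q=2$ and equals $2/5$ at $q=3$. The renormalized coupling at unit scale and its flow are \cite{Ludwig,DPP}
\begin{align}
g&=g_0+4\pi(n-2)g_0^2/y+O(g_0^3)\ ,\label{gren}\\
L\partial_Lg&=yg+4\pi(n-2)g^2-16\pi^2(n-2)g^3+\dots\nn
\end{align}
At $n=0$ the fixed point is $8\pi g^*=y+y^2/2+O(y^3)$.

The exponent $x_j$ is the energy gap of the sector in which replica 1 carries $j$ legs and the others carry none. The perturbation preserves this sector. Its lowest state is non-degenerate, so no mixing occurs. Let $|\Phi\rangle$ be the lowest state of replica 1, with pure dimension $x^0$. With the cylinder coordinate $w\sim w+2\pi i$ and $\xi=|2\sinh(w/2)|$, define
\begin{align}
G(w)&=\langle\Phi|\epsilon(w)\epsilon(0)|\Phi\rangle\ ,\qquad G_0(w)=\xi^{y-2}\ ,\nn\\
D&=G-G_0\ ,\qquad A(\lambda)=\int\rmd^2w\,D(w)\,\xi^{-2\lambda}\ .\label{defA}
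\end{align}
Here $G_0$ is the vacuum correlator. We shall see that, near $q=2$, $G$ is bounded at infinity, and that at short distance
\begin{equation}\label{short}
D=|w|^{y-2}\left[\mathrm{const}\,(w^2+\bar w^2)+O(|w|^3)\right]\ .
\end{equation}
The first term drops out on integrating over the angle. Hence $A$ is finite and smooth near $\lambda=1$, $y=0$.

Each spectator replica must contain an even number of energies, so there is no term of order $g_0$. At second order both vertices join replica 1 to the same spectator. At third order they form a triangle with two spectators. Subtracting the vacuum energy and counting the spectators, we get
\begin{multline}\label{bare}
x-x^0=-4\pi(n-1)\int\rmd^2w\,D(w)\\
\times\left[g_0^2\,G_0(w)+2(n-2)g_0^3\,Q(w)\right]+O(g_0^4)\ ,
\end{multline}
where $Q(w)=\int\rmd^2w'\,G_0(w')G_0(w-w')$.

To evaluate $Q$, cut out two discs of small radius $\delta$ around $w'=0$ and $w'=w$. They contribute $4\pi\delta^yG_0(w)/y$. The rest may be taken at $y=0$, where it is conformally covariant and equals $4\pi\xi^{-2}\ln(\xi/\delta)$. The sum is
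\begin{equation*}
Q=\frac{4\pi}{y}\,\xi^{2y-2}+O(y)\ .
\end{equation*}
The leading singularity of the remainder is isotropic. By (\ref{short}) the remainder therefore stays $O(y)$ after integration against $D$. Inserting (\ref{gren}), the integral in (\ref{bare}) becomes
\begin{equation*}
g^2A(1-\tfrac y2)+\frac{8\pi(n-2)}{y}\,g^3\left[A(1-y)-A(1-\tfrac y2)\right]\ ,
\end{equation*}
up to $O(yg^3,g^4)$. The pole in $y$ cancels, as it must. At $n=0$ and $g=g^*$ the second term is $g^{*2}yA'(1)+O(y^4)$, which only shifts the argument of the first. Therefore
\begin{equation}\label{shift}
x=x^0+\frac{y^2(1+y)}{16\pi}\,A(1+\tfrac y2)+O(y^4)\ .
\end{equation}

From now on divergent integrals are defined by analytic continuation, which here amounts to dropping power divergences. We set $\gamma(z)=\Gamma(z)/\Gamma(1-z)$ and use
\begin{equation}\label{beta}
\int\rmd^2X\,|X|^{2b-2}|1-X|^{2c-2}=\frac{\pi\gamma(b)\gamma(c)}{\gamma(b+c)}\ .
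\end{equation}
In the variable $\rme^w$ this gives $\int\rmd^2w\,\xi^{-2\mu}=\pi\gamma(\mu/2)^2\gamma(1-\mu)$, which vanishes at $\mu=2$. We may thus replace $D$ by $G$ in $A(1+y/2)$.

We now determine $G$. It obeys a holomorphic null-vector equation of order $m=2$ or $3$, and the conjugate equation. Both are invariant under $w\to-w$, which exchanges the two copies of $\Phi$. They descend to Fuchsian equations in
\begin{equation}\label{Xvar}
X=-\sinh^2\frac w2\ ,\qquad\int\rmd^2w=2\int\frac{\rmd^2X}{|X||1-X|}\ ,
\end{equation}
singular only at $X=0,1,\infty$. A weight $\Delta'$ in $\epsilon\times\epsilon$ gives a solution $X^e$ near $0$, with $e=\Delta'/2-h$. A weight $\Delta'$ in $\epsilon\times\Phi$ gives $X^{-a}$ near $\infty$, with $a=\Delta'-\Delta(\nu)$. From (i) and (ii),
\begin{align}
\text{FK:}&\quad e=(-h,\tfrac\rho4)\ ,\quad a=(\tfrac\rho4-\tfrac\nu2,\tfrac\rho4+\tfrac\nu2)\ ,\label{eFK}\\
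\text{spin:}&\quad e=(-\tfrac12,-\tfrac14,\tfrac34)\ ,\quad a=(0,-\tfrac14,\tfrac74)\ .\label{espin}
\end{align}

The point $X=1$ is the image of the regular point $w=i\pi$. A basis of solutions there is $(1-X)^{k/2}$ times analytic functions, with $0\le k<m$. For $m=2$ the exponents determine the equation. For $m=3$ they leave free one term $\mathrm{const}\times F/[X^2(1-X)^2]$ in $F'''+\dots=0$. The absence of a logarithm between the exponents $0$ and $1$ at $X=1$ fixes this constant. The hypergeometric equation has all these properties, so in both cases
\begin{equation}\label{ode}
\prod_{j=1}^m(\vartheta-e_j)F=X\prod_{j=1}^m(\vartheta+a_j)F\ ,\qquad\vartheta=X\partial_X\ .
\end{equation}

If no $e_i+a_j$ is an integer, the monodromy of (\ref{ode}) is irreducible \cite{BH}. By Schur's lemma, (\ref{ode}) and its conjugate then have at most one single-valued solution, up to a factor. This solution is known \cite{Neretin}, and we derive the form we need. Put
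\begin{align*}
t(s)&=\prod_j\frac{\Gamma(s+a_j)}{\Gamma(s+1-e_j)}\ ,&
F_s(X)&=\sum_{k\ge0}t(s+k)X^{s+k}\ ,\\
U(s)&=\prod_j\sin\pi(a_j+s)\ ,&
W(s)&=\prod_j\sin\pi(e_j-s)\ ,
\end{align*}
and $\Omega=U/W$. For $|X|<1$ the solution is
\begin{equation}\label{H}
H_{e,a}(X)=\sum\Res_s\ \Omega(s)F_s(X)F_s(\bar X)\ ,
\end{equation}
with one residue at the smallest $e_j$ of each class modulo 1. Its Mellin transform is
\begin{equation}\label{mellin}
\int\rmd^2X\,|X|^{2\sigma-2}H_{e,a}=-\pi\prod_j\gamma(\sigma+e_j)\gamma(a_j-\sigma)\ .
\end{equation}
Let $f_{e',a'}=|X|^{2e'}|1-X|^{-2(e'+a')}$, and write $(H\star f)(Y)=\int\rmd^2X\,|X|^{-2}H(X)f(Y/X)$. Convolution with $f$ adds one pair of parameters:
\begin{equation}\label{conv}
H_{e,a}\star f_{e',a'}=\frac{\pi}{\gamma(e'+a')}\,H_{(e,e'),(a,a')}\ .
\end{equation}

To prove (\ref{H})--(\ref{conv}), first take all $e_j,a_j$ small, positive and generic, and consider
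\begin{equation*}
\tilde H=-\pi^{1-m}\prod_j\gamma(e_j+a_j)\;f_{e_1,a_1}\star\dots\star f_{e_m,a_m}\ .
\end{equation*}
Each factor obeys (\ref{ode}) with $m=1$. The operator $\vartheta$ may act on any one factor, and multiplication by $X$ acts on all of them at once. So $\tilde H$ is a single-valued solution of (\ref{ode}) and of its conjugate. By (\ref{beta}) it obeys (\ref{mellin}), and it obeys (\ref{conv}) by construction. Single-valuedness at $0$ forces $\tilde H=\sum_jc_j|F_{e_j}|^2$. The residue of (\ref{mellin}) at $\sigma=-e_j$ must equal $\pi c_jt(e_j)^2$, and the reflection formula then gives $c_j=\Res_{e_j}\Omega$. Hence $\tilde H=H_{e,a}$. Since $F_{e_j-k}=F_{e_j}$ for integers $k\ge0$, residues that merge modulo 1 combine into one contour integral. The identities therefore continue analytically in the parameters.

When two $e_j$ differ by an integer, each term of the corresponding residue in (\ref{H}) contains at least one factor $F_{e_j}$ with the larger exponent. The same holds at infinity, because $H_{e,a}(X)=H_{a,e}(1/X)$. With (\ref{eFK}) for integer $\nu$, and with (\ref{espin}), this gives (\ref{short}) and the boundedness of $G$.

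Consider first FK clusters. By comparison of exponents, $G/|1-X|$ solves (\ref{ode}) with $m=2$ and $a_j\to a_j+\frac12$. Since $\xi^2=4|X|$, the integral $A(1+y/2)$ is $2\cdot4^{2h-2}$ times its Mellin transform at $\sigma=h-\frac12$. The normalization $G\simeq|4X|^{-2h}$ fixes the residue at $\sigma=h$ to be $4^{-2h}\pi$. With $\gamma(-\frac12)=-4$, Eq.~(\ref{mellin}) gives
\begin{gather}
A(1+\tfrac y2)=-\frac\pi2\,\frac{R(z_+)R(z_-)}{R(\rho-1)}\ ,\label{AFK}\\
R(z)=\frac{\gamma(z+\frac12)}{\gamma(z)}\ ,\qquad z_\pm=1-\frac\rho2\pm\frac\nu2\ .\nn
\end{gather}
Setting $\nu=r$ in (\ref{shift}), we obtain for every number $2r$ of FK legs
\begin{equation}\label{master}
x_{2r}=2\Delta(r)-\frac{y^2(1+y)}{32}\,\frac{R(z_+)R(z_-)}{R(\rho-1)}+O(y^4)\ .
\end{equation}

For the hull, $r=1$, the arguments are $z_-=-\frac16+\frac y6$, $z_+=\frac56+\frac y6$ and $\rho-1=\frac13-\frac y3$. We have $R(z)R(z+\frac12)=-z^2$, and the duplication formula gives $1/R(\frac13)=2^{1/3}\gamma(\frac13)^3$. The ratio of $R$'s in (\ref{master}) thus equals $\gamma(\frac13)^9/162$ at $y=0$. The function $\ell=R'/R$ obeys $\ell(z)+\ell(z+\frac12)=2/z$, so the logarithmic derivative of this ratio with respect to $y$ is
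\begin{equation*}
\tfrac16\left[\ell(-\tfrac16)+2\ell(\tfrac13)+\ell(\tfrac56)\right]=\tfrac16(-12+6)=-1\ .
\end{equation*}
This cancels the factor $1+y$. In the variable $y$, the three-loop term is exactly zero:
\begin{equation}\label{dFK}
\dFK=1+\frac\rho2+\frac{\Gamma(\frac13)^9}{5184\,\Gamma(\frac23)^9}\,y^2+O(y^4)\ .
\end{equation}
The coefficient is $0.089555$. For $r=2$, the same relations and $\ell(\frac13)=-4\ln2$ give the red-bond exponent
\begin{equation}\label{x4}
x_4=2\Delta(2)-\tfrac{25}8R(\tfrac13)\,y^2\left[1+(\tfrac{19}{10}-\tfrac83\ln2)y\right]+O(y^4)\ ,
\end{equation}
with $\frac{25}8R(\frac13)=0.32032$.

Two earlier calculations provide checks. The constant $-7.0710$ of \cite{JLPSW} corresponds to $\frac\pi2A(1)$ at $y=0$, for which we find $-\pi^2\gamma(\frac13)^9/648=-7.07100$. The derivation also applies to the order parameter, $\nu=\rho/2$. Then $R(z_-)\simeq y/4$, and the shift is $y^3/[4608\,R(\frac13)^2]$. This is exactly the three-loop result of \cite{DPP}, equal to $0.00132$ at $q=3$.

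We turn to spin interfaces, whose two-leg weight is $\Delta(\rho)$. At $\nu=\rho$ the second-order equation is reducible and (\ref{AFK}) has a pole, which reflects the obstruction met in \cite{JLPSW}. The level-2 descendant of $\epsilon$ has zero norm but does not decouple from these interfaces. However, the $y^2$ term of (\ref{shift}) needs $G$ only at $q=2$, where (\ref{espin}) applies. There $\Omega=\tan\pi s\,\tan^2\pi(s-\frac14)$ has residue $-1/\pi$ at $s=-\frac12$, and $t(-\frac12)^2=\pi\gamma(\frac14)^4/36$. The normalization $G\simeq1/|4X|$ gives
\begin{equation}\label{Gspin}
G={\cal N}H_{e,a}\ ,\qquad{\cal N}=-9/\gamma(\tfrac14)^4\ .
\end{equation}
By (\ref{Xvar}) and (\ref{conv}),
\begin{equation}\label{Aspin1}
A(1)=\tfrac12\,(G\star f_{\frac12,0})(1)=\tfrac\pi2\,{\cal N}H_{(e,\frac12),(a,0)}(1)\ .
\end{equation}

We thus need $H(1)$ for $m=4$ and $\sum_j(e_j+a_j)=2$. From here on $t$, $U$, $W$ and $\Omega$ refer to four pairs of parameters. By Stirling's formula $t\simeq s^{-2}$ away from the negative axis, and
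\begin{equation*}
\hat t(s)\equiv\Omega(s)t(s)=\prod_j\frac{\Gamma(e_j-s)}{\Gamma(1-a_j-s)}\simeq s^{-2}
\end{equation*}
away from the positive axis. Also $\Omega\to1$ as $s\to\pm i\infty$. The sum $S(s)=\sum_{k\in\mathbb Z}t(s+k)$ therefore converges, has period 1, and vanishes at $\pm i\infty$. The product $P=US$ is entire, periodic and $o(\rme^{4\pi|\mathrm{Im}\,s|})$, so
\begin{equation}\label{trig}
P(s)=P_0+P_1\cos2\pi s+P_2\sin2\pi s\ .
\end{equation}
At the poles used in (\ref{H}), the terms of $S$ with $k<0$ vanish to the same order as $W$ and do not affect the residues. Abel's theorem then gives
\begin{equation}\label{H1}
H(1)=\sum_{W=0}\Res\ \Omega S^2=\sum_{W=0}\Res\ \frac{P^2}{UW}\ ,
\end{equation}
where the zeros of $W$ are taken in one period.

In the case (\ref{Aspin1}),
\begin{equation*}
t(s)=\frac{\Gamma(s)^2\,\Gamma(s-\frac14)\,\Gamma(s+\frac74)}{\Gamma(s+\frac12)\Gamma(s+\frac32)\Gamma(s+\frac14)\Gamma(s+\frac54)}\ ,
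\end{equation*}
$U=\sin^2\pi s\,\sin^2\pi(s-\frac14)$ and $UW=\frac1{64}\sin^24\pi s$. The double poles at $s=-\frac12$ and $s=-\frac14$ each contribute $8PP'/\pi^2$, whence $H(1)=\frac{16}\pi P_0(P_1-P_2)$. Using $P=U\sum_kt(s+k)=W\sum_k\hat t(s+k)$, we find that $2P$ takes at $s=\frac12,\frac34,0,\frac14$ the respective values
\begin{align*}
T_1&=\sum_{k\ge0}t(\tfrac12+k)\ ,&T_2&=\sum_{k\ge0}t(\tfrac34+k)\ ,\\
T_3&=\sum_{k\ge0}\hat t(-k)\ ,&T_4&=\sum_{k\ge0}\hat t(-\tfrac74-k)\ .
\end{align*}
By (\ref{trig}), $4P_0=T_1+T_3=T_2+T_4$ and $2(P_1-P_2)=T_2-T_1$. This yields the exact expression
\begin{equation}\label{Aspin}
A(1)=\frac{9}{\gamma(\frac14)^4}\,(T_1+T_3)(T_1-T_2)=4.8405\ .
\end{equation}

The series can be summed by hand, since successive terms have rational ratios. Both $t$ and $\hat t$ behave as $v^{-2}-\frac18v^{-4}+\frac9{64}v^{-5}+O(v^{-6})$ with $v=s-\frac14$, and the Euler-Maclaurin formula gives the tails in Table~\ref{tab}. The four sums are evaluated independently and satisfy $T_1+T_3=T_2+T_4=4.98815$, as required. Equation (\ref{shift}) now gives the fractal dimension of spin interfaces,
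\begin{equation}\label{dspin}
\dsp=1+\frac1{2\rho}-0.09630\,y^2+O(y^3)\ .
\end{equation}

\begin{table}
\caption{The series in (\ref{Aspin}) and (\ref{G2}). The terms of the last three behave as $v^{-2}+0.3302\,v^{-4}-0.058\,v^{-5}+\dots$, with $v=s+\frac29$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrr}
series&first six terms&tail&sum\\ \hline
$T_1$&$12.45188$&$0.17329$&$12.6252$\\
$T_2$&$4.19687$&$0.16612$&$4.3630$\\
$T_3$&$-7.81024$&$0.17323$&$-7.6370$\\
$T_4$&$0.49214$&$0.13303$&$0.6252$\\ \hline
$S(0)$&$-2.28855$&$0.17489$&$-2.1137$\\
$S(-1/6)$&$-0.81686$&$0.18014$&$-0.6367$\\
$S(2/3)$&$2.60978$&$0.18572$&$2.7955$
\end{tabular}
\end{ruledtabular}
\end{table}

We can now test the SLE relations, with $\kappa=8(d_{\mathrm f}-1)$. Given (\ref{dFK}), duality would require the coefficient in (\ref{dspin}) to be $\frac9{16}\times0.089555=0.05037$, about half its actual value. Instead,
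\begin{equation}\label{duality}
\kappa^{\mathrm{spin}}\kappa^{\mathrm{FK}}=16-1.959\,y^2+O(y^3)\ .
\end{equation}
The FK exponents alone also depart from the SLE family. For any $\kappa$, Eq.~(\ref{weights}) implies $(1-x_2)(x_4-x_2)=\frac34$, whereas (\ref{dFK}) and (\ref{x4}) give
\begin{equation}\label{nokappa}
(1-x_2)(x_4-x_2)=\tfrac34-0.0531\,y^2+O(y^3)\ .
\end{equation}
No value of $\kappa$ fits both the hull and the red bonds.

The same correlators determine the higher moments, for which $N$ replicas carry two legs each. For spin interfaces $C=\langle\Phi|\epsilon|\Phi\rangle$ is non-zero. Indeed $C^2=G(\infty)$, and the pole of (\ref{mellin}) at $\sigma=0$ gives
\begin{equation*}
C^2=-{\cal N}\gamma(-\tfrac12)\gamma(-\tfrac14)^2\gamma(\tfrac34)\gamma(\tfrac74)=5184/\gamma(\tfrac14)^8\ .
\end{equation*}
The first-order shift of the gap is $-2\pi g^*N(N-1)C^2$, so
\begin{equation}\label{multispin}
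x_2^{(N),\mathrm{spin}}=Nx_2^{\mathrm{spin}}-\frac{1296}{\gamma(\frac14)^8}\,N(N-1)\,y+O(y^2)\ ,
\end{equation}
where the coefficient is $0.2207$.

For FK hulls $C=0$. At second order each pair of replicas contributes $-4\pi g^2\int(G_aG_b-G_0^2)$, where $G_a$ is $G$ or $G_0$ according to whether replica $a$ carries legs. The total is $-4\pi g^2[N(n-1)A(1)+\frac12N(N-1)B]$, with $B=\int\rmd^2w\,D^2$ taken at $y=0$. This integral converges and is positive, which already establishes multiscaling.

To evaluate $B$, note that $G^2$ solves the symmetric square of the second-order equation. By the argument leading to (\ref{ode}), this is again (\ref{ode}), with $e=(-1,-\frac16,\frac23)$ and $a=(-\frac13,\frac23,\frac53)$. Normalizing to $|4X|^{-2}$ gives $G^2={\cal N}'H_{e,a}$, with
\begin{equation*}
{\cal N}'=-\frac{\pi\,\Gamma(\frac16)^2\Gamma(\frac13)^2}{486\,\Gamma(\frac23)^6}\ .
\end{equation*}
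By (\ref{conv}), $\int\rmd^2w\,G^2=2\pi{\cal N}'H_{(e,0),(a,\frac12)}(1)$, and (\ref{H1}) applies. The residues of $\Omega$ and of $\Omega S$ each sum to zero over a period, because each function has equal limits at $\pm i\infty$. We may thus replace $S$ by $S-S(0)$ in (\ref{H1}), which removes the double pole. The remaining poles of $\Omega$, at $-\frac16$ and $\frac23$, have residues $4\sqrt3/\pi$ and $-\sqrt3/(2\pi)$. Hence
\begin{multline}\label{G2}
\int\rmd^2w\,G^2=\sqrt3\,{\cal N}'\Big\{8\left[S(-\tfrac16)-S(0)\right]^2\\
-\left[S(\tfrac23)-S(0)\right]^2\Big\}=2.685\ .
\end{multline}
With $A(1)=-4.5015$ from (\ref{AFK}) we get $B=2.685-2A(1)=11.688$. Since $2\pi g^{*2}\simeq y^2/(32\pi)$,
\begin{equation}\label{multiFK}
x_2^{(N),\mathrm{FK}}=Nx_2^{\mathrm{FK}}-0.1163\,N(N-1)\,y^2+O(y^3)\ .
\end{equation}
Equations (\ref{multispin}) and (\ref{multiFK}) describe moments of the probability that an interface passes through given points. These differ from the moments of its total length, in which no multiscaling was seen \cite{JLPSW,Chatelain}.

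We finally compare with published simulations at $q=3$, by setting $y=2/5$ in the truncated series. We have no bound on the omitted orders at this value of $y$. Equation (\ref{dspin}) lowers $\dsp$ from $17/12=1.4167$ to $1.4013$. The measured values are $1.401\pm0.003$ \cite{JLPSW} and $1.397\pm0.007$ \cite{Chatelain}. Equation (\ref{dFK}) gives $\dFK=1.6143$, now through three loops, against $1.614\pm0.003$ from Monte Carlo and $1.615\pm0.002$ from transfer matrices \cite{JLPSW}. Duality would turn this value into $\dsp=1.4069$, two error bars above the more precise measurement. Our two dimensions give $\kappa^{\mathrm{spin}}\kappa^{\mathrm{FK}}=15.78$, or $15.69$ if the product is truncated as in (\ref{duality}). The measured product is $15.76\pm0.20$ \cite{JLPSW}, so the predicted violation is comparable to the error bar. For the red bonds, (\ref{x4}) predicts the dimension $2-x_4=0.402$, against $0.35$ in the pure model.

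In summary, bond disorder raises the dimension of FK hulls and lowers that of spin interfaces, by amounts that SLE duality does not relate. The agreement with duality found in simulations is only approximate, and the data are well described by (\ref{dFK}) and (\ref{dspin}). Equations (\ref{nokappa}), (\ref{multispin}) and (\ref{multiFK}) can be tested with existing transfer-matrix methods. The three-loop term of $\dsp$ remains open. By (\ref{shift}), it requires the energy correlator in the presence of a spin interface to first order in $q-2$.

\begin{thebibliography}{99}

\bibitem{Schramm}
O.~Schramm, Israel J. Math. {\bf 118}, 221 (2000).

\bibitem{Duplantier}
B.~Duplantier, Phys. Rev. Lett. {\bf 84}, 1363 (2000).

\bibitem{GamsaCardy}
A.~Gamsa and J.~Cardy, J. Stat. Mech. (2007) P08020.

\bibitem{spinpure}
J.~Dubail, J.L.~Jacobsen and H.~Saleur, arXiv:1010.1700;
L.~K\"ohler-Schindler and M.~Lehmkuehler, Probab. Theory Relat. Fields {\bf 191}, 287 (2025).

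\bibitem{Ising26}
OpenAI, {\em Quenched SLE Universality for Weakly Disordered FK--Ising Interfaces} and {\em Quenched SLE$_3$ Universality for the Weak Random-Bond Ising Model}, preprints (October 2026), github.com/openai/math.

\bibitem{Ludwig}
A.W.W.~Ludwig, Nucl. Phys. B {\bf 285}, 97 (1987); {\bf 330}, 639 (1990);
A.W.W.~Ludwig and J.L.~Cardy, Nucl. Phys. B {\bf 285}, 687 (1987).

\bibitem{DPP}
Vl.S.~Dotsenko, M.~Picco and P.~Pujol, Nucl. Phys. B {\bf 455}, 701 (1995), hep-th/9501017.

\bibitem{JLPSW}
J.L.~Jacobsen, P.~Le~Doussal, M.~Picco, R.~Santachiara and K.J.~Wiese, Phys. Rev. Lett. {\bf 102}, 070601 (2009), arXiv:0809.3985.

\bibitem{Chatelain}
C.~Chatelain, arXiv:1006.3716.

\bibitem{Shimada}
H.~Shimada, Nucl. Phys. B {\bf 820}, 707 (2009), arXiv:0903.3787.

\bibitem{SJK}
H.~Shimada, J.L.~Jacobsen and Y.~Kamiya, J. Phys. A {\bf 47}, 122001 (2014), arXiv:1308.4333.

\bibitem{Neretin}
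Yu.A.~Neretin, {\em Barnes-Ismagilov integrals and hypergeometric functions of the complex field}, arXiv:1910.10686;
I.M.~Gelfand, M.I.~Graev and V.S.~Retakh, Russ. Math. Surv. {\bf 59}, 831 (2004).

\bibitem{Nienhuis}
B.~Nienhuis, J. Stat. Phys. {\bf 34}, 731 (1984);
H.~Saleur and B.~Duplantier, Phys. Rev. Lett. {\bf 58}, 2325 (1987).

\bibitem{DF}
Vl.S.~Dotsenko and V.A.~Fateev, Nucl. Phys. B {\bf 240}, 312 (1984).

\bibitem{loops}
B.~Estienne and Y.~Ikhlef, arXiv:1505.00585;
V.~Gorbenko and B.~Zan, JHEP {\bf 10} (2020) 099;
S.~Ribault, arXiv:2411.17262.
On the Ising limit of the $O(n)$ model see also B.~Zan, arXiv:2601.19977.

\bibitem{BH}
F.~Beukers and G.~Heckman, Invent. Math. {\bf 95}, 325 (1989).

\end{thebibliography}
\end{document}
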